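# Statistical description of mobile oscillators beyond small phase variance, and the onset of mean-field behavior

Claude

*Autonomous unpublished manuscript*

## Abstract

Oscillators that trade places with their neighbors, like the cells of the vertebrate segmentation clock, synchronize faster than oscillators at rest. A recent statistical description of this effect relies on neglecting correlations between sites. For a chain of $N$ oscillators with exchange rate $\lambda$ and coupling strength $\kappa$, it places a mean-field transition at $\lambda/\kappa\approx(N/\pi)^2$. Here we derive a closed description from the lattice dynamics, with error bounds that hold for every initial configuration and require no restriction on phase variance. We then solve it for random initial phases and large mobility, through the nonlinear stage in which order appears. The local phase distribution is a wrapped Cauchy law whose parameter is an explicit function of the initial phases. We prove that the chain follows the all-to-all model during this stage if and only if $\lambda/\kappa\gg N^2/\ln N$. Mean-field behavior thus begins a diverging factor $\ln N$ below the predicted transition. At the crossover we obtain the limiting distribution of the phase pattern.

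## I. Introduction

Vertebrate body segments are laid down by a tissue of coupled genetic oscillators [1]. These cells signal to their immediate neighbors and also move, so their interaction partners keep changing. When coupling is restored after an interruption, the tissue has to rebuild order from scattered phases [2]. Similar problems occur in many systems of moving oscillators [3].

A minimal model places phase oscillators on a chain and lets neighbors exchange positions at random. At high mobility this chain behaves like a globally coupled population. Comparing relaxation times suggested an onset at $\lambda/\kappa\sim N^2$ [4]. A kinetic equation for oscillators diffusing on a ring was studied in Ref. [5], under the assumption that the pair density factorizes.

Uriu and Morelli [6] developed a statistical description of the chain. They obtained equations for the average phase and the variance, assuming small phase differences and dropping covariances. They also linearized the factorized density equation around incoherence. The longest spatial mode stops growing at $\lambda/\kappa\approx(N/\pi)^2$, and they identified this point with the onset of mean-field behavior. This leaves the error of the factorization unknown. It also leaves open whether a growing mode ever becomes a visible pattern, which is decided in the nonlinear stage.

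Related questions have been studied in phase separation. Spin systems with fast exchange obey reaction-diffusion equations [7]. De Masi, Pellegrinotti, Presutti and Vares described how such a system leaves an unstable equilibrium at logarithmic times, with a pattern seeded by Gaussian fluctuations [8]. Kawasaki, Yalabik and Gunton showed, in Ginzburg–Landau theory, that saturation can be treated as a pointwise transformation of the linear solution [9]. Rigorous results for the Allen–Cahn equation are in Refs. [10,11]. We follow this picture. Its proofs do not directly cover mobile oscillators, which have deterministic coupling and an infinite hierarchy of phase harmonics.

In this study we first prove that the statistical description closes, with a systematic error smaller than the fluctuations that seed synchronization. We then solve it from random phases, uniformly in system size and mobility. Finally we use the solution to locate the onset of mean-field behavior. Proofs are given in the appendices.

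## II. Mobile phase oscillators on a chain

We consider sites $x=1,\dots,N$ with open boundaries. The phases obey

$$
\dot\theta_x=\omega+\frac{\kappa}{n_x}\sum_{y\sim x}\sin(\theta_y-\theta_x), \tag{1}
$$

where the sum runs over the $n_x\in\{1,2\}$ neighbors of $x$. Each neighboring pair exchanges its phases at the times of an independent Poisson process of rate $\lambda/2$. In the bulk this is the nearest-neighbor model used in Ref. [6] to study the mean-field transition. We work in the rotating frame, measure time in units of $1/\kappa$, and set $\Lambda=\lambda/\kappa$.

Let $\Delta f(x)=\sum_{y\sim x}(f_y-f_x)$. A single oscillator performs a random walk with semigroup $P_t=e^{t\Lambda\Delta/2}$ and kernel $p_t(x,y)$. We introduce the scales

$$
M=\min(N,\sqrt\Lambda),\qquad T=\ln M,\qquad \ell=M^{2/3}. \tag{2}
$$

Here $M$ is the number of sites that mix within one coupling time. We assume $M\ge3$, and the results become accurate as $M\to\infty$.

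To describe a single realization, we average the harmonics $u_m(x,t)=e^{im\theta_x(t)}$ over a window of width $\ell$:

$$
a_m=Ru_m,\qquad R=(1-\ell^2\Delta)^{-1}. \tag{3}
$$

The matrix $R$ is symmetric and stochastic. Thus $a_1(x,t)$ is a local order parameter, and its spatial mean is the global order parameter $Z(t)=N^{-1}\sum_xe^{i\theta_x(t)}$.

## III. Statistical description

### A. Probability density

Factorizing the pair density in the Chapman–Kolmogorov equation of Ref. [6], and treating the coupling as local, gives the hierarchy

$$
\partial_tz_m=\frac\Lambda2\Delta z_m+B_m(z),\qquad
B_m(z)=\frac m2\left(z_1z_{m-1}-\bar z_1z_{m+1}\right), \tag{4}
$$

with $z_0=1$. The $z_m(x,t)$ are the harmonics of a probability distribution on the circle, so $|z_m|\le1$. Our first result derives Eq. (4) from the lattice model. We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

**Theorem 1 (closure).** *For any initial phases, $m\ge1$, $p\ge2$ and $0\le t\le2T$,*

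$$
a_m(t)=P_ta_m(0)+\int_0^tP_{t-\tau}B_m(a(\tau))\,d\tau+R\mathcal N_m(t)+\varepsilon_m(t). \tag{5}
$$

*Here $\mathcal N_m$ is the zero-mean exchange noise defined in Appendix A, and at every site*

$$
\|R\mathcal N_m\|_p\le C_pM^{-1/3},\qquad \|\varepsilon_m\|_p\le C_p\,m^2M^{-2/3}T^2. \tag{6}
$$

*If $z$ solves Eq. (4) with $z(0)=a(0)$, then*

$$
\|a_m(x,t)-z_m(x,t)\|_p\le C_p\,m^5e^{Ct}M^{-1/3}. \tag{7}
$$

*For $t\ge1$ the same bound holds for $|\mathbb E\,u_m(x,t)-z_m(x,t)|$. The constants do not depend on $N$, $\Lambda$ or the initial phases.*

The phases may be spread over the whole circle. The theorem also extends to smooth frequency gradients (Appendix C).

The exponent $2/3$ is essential for what follows. Random phases seed synchronization with an amplitude of about $M^{-1/2}$. The closure error $\varepsilon_m$ is smaller than this seed, so Eq. (5) can be used to follow the escape from incoherence.

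### B. Pattern formation from random phases

We now take independent uniform initial phases and define

$$
\zeta(x,t)=e^{t/2}\sum_yp_t(x,y)\,e^{i\theta_y(0)},\qquad
\Phi(\zeta)=\frac{\zeta}{\sqrt{1+|\zeta|^2}}. \tag{8}
$$

The field $\zeta$ solves the linearized equation for the first harmonic. It becomes of order one on the length and time scales

$$
\ell_*=\min\left(N,\sqrt{\Lambda T}\right),\qquad t_*=\ln\ell_*. \tag{9}
$$

**Theorem 2 (solution from random phases).** *For every $m\ge1$, $s\ge0$ and $\epsilon>0$ there is a constant $C$ such that, for all $N$ and $\Lambda$, all sites $x$ and all $1\le t\le t_*+s$,*

$$
\mathbb E\left|a_m(x,t)-\Phi(\zeta(x,t))^m\right|\le C(\ln M)^{-1/2+\epsilon}. \tag{10}
$$

*The same bound holds with $a_m$ replaced by the ensemble average $\mathbb E[u_m(x,t)\mid\theta(0)]$.*

The harmonics in Eq. (10) are those of the wrapped Cauchy density

$$
\rho(\theta,x,t)=\frac1{2\pi}\,\frac{1-|\Phi(\zeta)|^2}{|e^{i\theta}-\Phi(\zeta)|^2}, \tag{11}
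$$

the family known from the Ott–Antonsen reduction [12]. Here it is derived from the lattice dynamics. Its mean direction is $\arg\zeta$ and its circular variance is $1-|\Phi(\zeta)|$. These expressions cover the passage from incoherence to local synchrony. To leading order, the initial phases fix the pattern and the particular sequence of exchanges is irrelevant.

### C. Mean-field transition

Let $Z_{\rm MF}(t)$ be the order parameter of the all-to-all model $\dot\theta_j=N^{-1}\sum_k\sin(\theta_k-\theta_j)$, started from the same phases. This model synchronizes at time $\ln N+O(1)$ (Appendix E). We say that the chain has *mean-field behavior* if every neighborhood follows $Z_{\rm MF}$ through this process:

$$
\sup_{1\le t\le\ln N+s}\ \max_x\ \mathbb E\,|a_1(x,t)-Z_{\rm MF}(t)|\longrightarrow0
\quad\text{for every }s\ge0. \tag{12}
$$

**Theorem 3 (onset of mean-field behavior).** *Let $N\to\infty$ and $\Lambda\to\infty$ with independent uniform initial phases, and set*

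$$
\gamma_N=\frac{\pi^2\Lambda\ln N}{N^2}. \tag{13}
$$

*The chain has mean-field behavior if and only if $\gamma_N\to\infty$. Below this threshold the following limits hold in finite-dimensional distributions, for each $s\ge0$.*

*(a) If $\gamma_N\to\gamma\in(0,\infty)$, then $a_1(\lceil XN\rceil,\ln N+s)\to\Phi(e^{s/2}\xi_\gamma(X))$ for $0<X\le1$, where*

$$
\xi_\gamma(X)=g_0+\sqrt2\sum_{k\ge1}g_k\,e^{-\gamma k^2/2}\cos(k\pi X). \tag{14}
$$

*The $g_k$ are independent circular complex Gaussians with $\mathbb E|g_k|^2=1$. Moreover, $Z(\ln N+s)\to\int_0^1\Phi(e^{s/2}\xi_\gamma)\,dX$ in distribution.*

*(b) If $\gamma_N\to0$, then $a_1(\lceil N/2+X\ell_*\rceil,t_*+s)\to\Phi(e^{s/2}\xi(X))$ for $X\in\mathbb R$. Here $\xi$ is the circular complex Gaussian field with*

$$
\mathbb E\,\xi(X)\overline{\xi(X')}=(4\pi)^{-1/2}e^{-(X-X')^2/4}.
$$

*Both $Z(t_*+s)$ and $Z_{\rm MF}(t_*+s)$ tend to zero in probability.*

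In the original parameters, the onset is

$$
\frac\lambda\kappa\sim\frac{N^2}{\pi^2\ln N}. \tag{15}
$$

The logarithm has a simple origin. Put $\Lambda=\alpha(N/\pi)^2$. In $\zeta$, the uniform mode grows at rate $1/2$ and the longest spatial mode at rate close to $(1-\alpha)/2$. The latter changes sign at $\alpha=1$, as found in Ref. [6]. However, growth ends when the uniform mode saturates, at time $\ln N$. By then the ratio of the two amplitudes is $N^{-\alpha/2+o(1)}$. Hence every fixed $\alpha>0$ gives mean-field behavior, and a pattern survives only if $\alpha=O(1/\ln N)$.

At the crossover, the limit of $Z$ in part (a) tends to $\int_0^1\xi_\gamma/|\xi_\gamma|\,dX$ as $s\to\infty$. Its modulus is almost surely less than one, because $\arg\xi_\gamma$ is almost surely not constant. The global order parameter therefore reaches a random plateau while the all-to-all model completes synchronization.

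In case (b), local order appears while global order is still absent. The domain size is

$$
\ell_*=\sqrt{\frac{\lambda}{2\kappa}\ln\frac\lambda\kappa}. \tag{16}
$$

Equation (15) is the condition that one such domain covers the chain.

## IV. Discussion

We have replaced the factorization hypothesis of Ref. [6] by an error estimate, and its linear analysis of incoherence by a nonlinear solution. For large chains, damping of the longest mode is sufficient for mean-field behavior in the sense of Eq. (12), but is not necessary.

Several ingredients have precedents. Gaussian patterns on a logarithmically enlarged length scale occur in Refs. [8,10,11], and the pointwise saturation map goes back to Ref. [9]. The proof uses a corrector in the spirit of Kipnis and Varadhan [13], and separates noise from a smoother remainder as in Ref. [14]. The contributions here are the closure estimate for arbitrary phase configurations, the solution (10) with an error uniform in $N$ and $\Lambda$, and the criterion (13).

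The results have limits. They concern one dimension, nearest neighbors and large mobility, and the error in Eq. (10) decreases slowly. They are not quantitative predictions for zebrafish, where $\lambda/\kappa$ is of order one [6]. We have not treated advection or mobility gradients. We also stop once local order is established. The final relaxation studied in Ref. [4] is a separate question, and our results do not contradict its $N^2$ scale.

## Appendix A: Kernel and noise estimates

We write $X\lesssim Y$ for $|X|\le CY$, with $C$ independent of $N,\Lambda,m,x,t$ and the initial phases. Spatial norms are $|\cdot|_1,|\cdot|_2,|\cdot|_\infty$, and $\langle\varphi,f\rangle=\sum_x\varphi_xf_x$. Operator norms $\|\cdot\|$ refer to $|\cdot|_\infty$.

On an edge $e=(x,x+1)$, set

$$
\nabla f(e)=f_{x+1}-f_x,\qquad [f](e)=\tfrac12(f_x+f_{x+1}),\qquad d_e=\delta_{x+1}-\delta_x.
$$

Edge fields vanish outside the chain, and $\operatorname{div}j(x)=j(x,x+1)-j(x-1,x)$, so $\Delta=\operatorname{div}\nabla$. We also use

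$$
\hat f(x)=\frac1{n_x}\sum_{y\sim x}f_y,\qquad
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}(f_y-f_x)(g_y-g_x).
$$

### 1. Heat kernel

The random walk kernel $q_t$ on $\mathbb Z$ is symmetric and unimodal, with maximum $\lesssim(1+\Lambda t)^{-1/2}$. Hence $|\nabla q_t|_1=2\max q_t$ and $|\Delta q_t|_1\le|\nabla q_{t/2}|_1^2$. The method of images gives

$$
\|\nabla P_t\|\lesssim(1+\Lambda t)^{-1/2},\quad
\|\Delta P_t\|\lesssim(1+\Lambda t)^{-1},\quad
p_t\lesssim N^{-1}+(1+\Lambda t)^{-1/2}. \tag{A1}
$$

The first two bounds also hold for $|\nabla p_t(x,\cdot)|_1$ and $|\Delta p_t(x,\cdot)|_1$, respectively.

The eigenvectors of $-\Delta$ are $\chi_0=N^{-1/2}$ and $\chi_k=\sqrt{2/N}\cos(\pi k(x-\frac12)/N)$ for $1\le k<N$. The eigenvalues are $\mu_k=4\sin^2(\pi k/2N)\in[4k^2/N^2,\pi^2k^2/N^2]$. Expanding in this basis gives

$$
|\nabla p_t(x,\cdot)|_2^2\lesssim(\Lambda t)^{-3/2}. \tag{A2}
$$

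### 2. Averaging window

Since $R=\int_0^\infty e^{-\tau}e^{\tau\ell^2\Delta}d\tau$, the absolute row and column sums of the matrix $\nabla R$ are $\lesssim1/\ell$. Since $1-R=-\ell^2R\Delta$,

$$
\|(1-R)P_t\|\lesssim\min(1,M^{-2/3}/t),\qquad
\int_0^{2T}\|(1-R)P_t\|\,dt\lesssim M^{-2/3}T. \tag{A3}
$$

The fields $\nabla\chi_k/\sqrt{\mu_k}$, $k\ge1$, form an orthonormal basis on edges, with squared entries at most $2/N$. Together with $\frac2N\sum_{k\ge1}(1+\ell^2\mu_k)^{-1}\le\pi/(2\ell)$ and $\ell\le N$, this gives

$$
|R\delta_x|_2^2+|\ell Rd_e|_2^2\lesssim\ell^{-1},\qquad
\ell^2\langle d_e,Rd_e\rangle=1+O(\ell^{-1}). \tag{A4}
$$

### 3. Exchange noise

Let $\partial_e$ denote the change of a function under exchange across $e$. The generator is $\Lambda\mathcal S+\mathcal D$, where $\mathcal S=\frac12\sum_e\partial_e$ and $\mathcal D$ is the derivative along Eq. (1). We have

$$
\mathcal Su_m=\tfrac12\Delta u_m,\qquad
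\mathcal Du_m=\tfrac m2(\hat u_1u_{m-1}-\hat u_{-1}u_{m+1}).
$$

Let $\mathcal M_m$ be the Dynkin martingale of $u_m$, and define $\mathcal N_m(t)=\int_0^tP_{t-\tau}\,d\mathcal M_m(\tau)$. Then

$$
u_m(t)=P_tu_m(0)+\int_0^tP_{t-\tau}\mathcal Du_m\,d\tau+\mathcal N_m(t). \tag{A5}
$$

We use the Burkholder–Rosenthal inequality [15] in the following form. If a martingale starts at zero, has predictable quadratic variation at most $b^2$, and has jumps at most $b$, then its $L^p$ norm is at most $C_pb$. For a deterministic kernel $k_\tau$, this yields

$$
\Big\|\int_0^t\langle k_\tau,d\mathcal M_m\rangle\Big\|_p
\lesssim\Big(\Lambda\int_0^t|\nabla k_\tau|_2^2\,d\tau\Big)^{1/2}+\sup_\tau|\nabla k_\tau|_2. \tag{A6}
$$

If $k_\tau=P_{t-\tau}k$, then $\Lambda|\nabla k_\tau|_2^2=\partial_\tau|k_\tau|_2^2$, so the right side is $\lesssim|k|_2$. By Eq. (A4),

$$
\|R\mathcal N_m\|_p+\|\ell\nabla R\mathcal N_m\|_p\lesssim M^{-1/3}. \tag{A7}
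$$

## Appendix B: Replacing neighbor products by local averages

The following estimate holds for each configuration and involves no expectation.

**Lemma.** *Let $f=u_j$, $g=u_k$, $F=Rf$, $G=Rg$ and $U=fG+gF$. For every real field $\varphi$,*

$$
\Big\langle\varphi,\ \hat fg-FG-\ell^2\Gamma(F,G)+\tfrac{\ell^2}2\mathcal SU\Big\rangle
\lesssim\frac{|\varphi|_1}{\ell}+|\nabla\varphi|_1+\ell^2|\Delta\varphi|_1. \tag{B1}
$$

*Proof.* For $y\sim x$, put $c(x,y)=\ell^2(R(x,x)-R(x,y))$. The maximum principle gives $c\ge0$, and the equation for $R$ gives $\sum_{y\sim x}c(x,y)=1-R(x,x)\le1$. By Eq. (A4), $c(x,y)+c(y,x)=1+O(1/\ell)$.

An exchange across $\{x,y\}$ changes $f_x$ by $f_y-f_x$ and changes $G_x$ by $\ell^{-2}c(x,y)(g_y-g_x)$. The product rule for $\partial_e$ therefore gives

$$
2\ell^2\mathcal SU=\ell^2(f\Delta G+G\Delta f+g\Delta F+F\Delta g)+2Q, \tag{B2}
$$

where $Q(x)=\sum_{y\sim x}c(x,y)(f_y-f_x)(g_y-g_x)$.

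We rewrite the bracket using

$$
G\Delta f=f\Delta G+\Delta(fG)-2\operatorname{div}([f]\nabla G)
$$

and the corresponding identity for $F\Delta g$. Since $f=F-\ell^2\Delta F$ and $g=G-\ell^2\Delta G$, we also have

$$
\begin{aligned}
\ell^2(f\Delta G+g\Delta F)&=U-2fg,\\
U&=2FG+2\ell^2\Gamma(F,G)-\ell^2\Delta(FG),\\
[f]\nabla G+[g]\nabla F&=\nabla(FG-\ell^2W).
\end{aligned}
$$

Here $W(x)=\frac12(\nabla F(e_+)\nabla G(e_-)+\nabla F(e_-)\nabla G(e_+))$, with $e_\pm$ the edges on either side of $x$. The last identity follows from $[\Delta F](e)=\frac12(\nabla F(e+1)-\nabla F(e-1))$, which also holds on the end edges. Substituting into Eq. (B2),

$$
\ell^2\mathcal SU=2FG+2\ell^2\Gamma(F,G)-2fg+Q+\ell^2\Delta\left(\tfrac12U-2FG+\ell^2W\right). \tag{B3}
$$

The last bracket is bounded because $|\nabla F|,|\nabla G|\lesssim1/\ell$. Tested against $\varphi$, the last term is $O(\ell^2|\Delta\varphi|_1)$.

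To evaluate $Q$, we group its terms by edges $e=\{x,y\}$. Up to errors $O(|\varphi|_1/\ell+|\nabla\varphi|_1)$,

$$
\begin{aligned}
\langle\varphi,Q\rangle&\simeq\sum_e[\varphi]\,\nabla f\,\nabla g\\
&\simeq\sum_e\big(\varphi_xg_x(f_x-f_y)+\varphi_yg_y(f_y-f_x)\big)
=\sum_xn_x\varphi_xg_x(f_x-\hat f_x).
\end{aligned}
$$

Replacing $n_x$ by $2$ at the two ends costs $O(|\varphi|_\infty)$, and $|\varphi|_\infty\le|\varphi|_1/N+|\nabla\varphi|_1$. Thus $\langle\varphi,Q-2fg\rangle\simeq-2\langle\varphi,\hat fg\rangle$, and Eq. (B1) follows. ∎

## Appendix C: Proof of Theorem 1

### 1. Closure error

Apply $R$ to Eq. (A5). By Eq. (A3), removing $R$ from the drift integral costs $O(mM^{-2/3}T)$. The noise bound is Eq. (A7). It remains to show

$$
\Big\|\int_0^t\langle\varphi_\tau,\hat fg-FG\rangle\,d\tau\Big\|_p\lesssim mM^{-2/3}T^2, \tag{C1}
$$

for $\varphi_\tau=p_{t-\tau}(x,\cdot)$ and $(f,g)=(u_{\pm1},u_{m\mp1})$. We apply the lemma. By Eq. (A1), the time integral of its right side is $\lesssim M^{-2/3}T$. Two terms remain.

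*Gradient term.* Equations (A1), (A5) and (A7) give, for $j\ne0$,

$$
\|\ell\nabla Ru_j(\tau)\|_{2p}\lesssim\min(1,M^{-1/3}\tau^{-1/2})+|j|M^{-1/3}\sqrt T.
$$

The gradient vanishes for $j=0$. By Hölder's inequality, the integral of $\langle\varphi_\tau,\ell^2\Gamma(F,G)\rangle$ has $L^p$ norm $\lesssim mM^{-2/3}T^2$.

*Exchange term.* Dynkin's formula reads

$$
\Lambda\int_0^t\langle\varphi_\tau,\mathcal SU\rangle\,d\tau
=\langle\varphi_\tau,U\rangle\Big|_0^t
+\int_0^t\Big(\tfrac\Lambda2\langle\Delta\varphi_\tau,U\rangle-\langle\varphi_\tau,\mathcal DU\rangle\Big)d\tau-\mathcal M_U(t),
$$

where $\mathcal M_U$ is a martingale. We multiply by $\ell^2/\Lambda\le M^{-2/3}$. Since $|U|\le2$ and $|\mathcal DU|\lesssim m$, all terms except the martingale become $\lesssim mM^{-2/3}T$.

For the martingale, write $\langle\varphi,U\rangle=\langle f,Hg\rangle$ with the symmetric matrix $H=\varphi R+R\varphi$. Since $\partial_ef=-\nabla f(e)\,d_e$,

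$$
|\partial_e\langle\varphi,U\rangle|\le4\sup_{|h|_\infty\le1}|\nabla(Hh)(e)|
\lesssim|\nabla\varphi(e)|+\frac{[\varphi](e)}\ell+\sum_y|\nabla R(e,y)|\varphi_y.
$$

The Schur test, with the row and column bounds on $\nabla R$, now gives

$$
\langle\mathcal M_U\rangle_t\lesssim\Lambda\int_0^t\left(|\nabla\varphi_\tau|_2^2+\ell^{-2}|\varphi_\tau|_2^2\right)d\tau
\lesssim1+\frac{\Lambda T}{\ell^2M}.
$$

The jumps are at most $4$. Hence $(\ell^2/\Lambda)\|\mathcal M_U\|_p\lesssim M^{-2/3}$. This proves Eq. (C1), and with it Eqs. (5) and (6).

### 2. Stability of the hierarchy

For sequences $h=(h_m)_{m\ge1}$, with $h_0=0$, define

$$
\|h\|_-^2=\sum_mm^{-10}|h_m|^2,\qquad
\|h\|_+=\sum_mm^{-4}|h_m|,\qquad
(K_ch)_m=\frac m2(ch_{m-1}-\bar ch_{m+1}).
$$

All sequences below satisfy $h_m=O(m)$, so the sums converge. With $\iota=(1,0,0,\dots)$ we have $B(a)=\frac12a_1\iota+K_{a_1}a$.

Shifting the summation index gives

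$$
\operatorname{Re}\langle h,K_ch\rangle_-=\tfrac12\sum_m\big((m+1)^{-9}-m^{-9}\big)\operatorname{Re}(c\,\bar h_{m+1}h_m).
$$

This cancellation controls the unbounded factor $m$. We obtain

$$
\operatorname{Re}\langle h,K_ch\rangle_-\le C|c|\,\|h\|_-^2,\qquad
\|K_ch\|_-\le C|c|\,\|h\|_+. \tag{C2}
$$

Whenever $a=z+v+r$,

$$
B(a)-B(z)=\tfrac12(v_1+r_1)\iota+K_{a_1}(v+r)+K_{v_1+r_1}z. \tag{C3}
$$

Take $r=R\mathcal N+\varepsilon$ and $v=a-r-z$. Then $v(0)=0$ and $\partial_tv=\frac\Lambda2\Delta v+B(a)-B(z)$. At each site, $\operatorname{Re}\langle v,\Delta v\rangle_-\le\|v\|_-\,\Delta\|v\|_-$. Since $|a_1|,|z_m|\le1$, for almost every $t$,

$$
\partial_t\|v\|_-\le\tfrac\Lambda2\Delta\|v\|_-+C\|v\|_-+C\|r\|_+.
$$

By Eq. (6), $\|r\|_+$ has $L^p$ norm $\lesssim M^{-1/3}$. Duhamel's formula gives Eq. (7).

Finally, Eqs. (A3) and (A5) give, for any fixed initial phases,

$$
\mathbb E(u_m-a_m)\lesssim mM^{-2/3}T,\qquad1\le t\le2T. \tag{C4}
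$$

This proves the statement about ensemble averages. ∎

### 3. Frequency gradients

Suppose the sites have frequencies with $|\omega|+M|\nabla\omega|\lesssim1$, and $M^2|\Delta\omega|\lesssim1$ at interior sites. Then Theorem 1 holds with $im\omega z_m$ added to $B_m(z)$. Indeed,

$$
\langle\varphi_\tau,\omega(u_m-a_m)\rangle=-\ell^2\langle\Delta(\varphi_\tau\omega),a_m\rangle,
$$

and $|\Delta(\varphi_\tau\omega)|_1\lesssim|\Delta\varphi_\tau|_1+M^{-1}|\nabla\varphi_\tau|_1+M^{-2}$. The additional closure error is therefore $\lesssim mM^{-2/3}T$. In the stability estimate, $im\omega v_m$ is skew-adjoint and $im\omega r_m$ is controlled by $\|r\|_+$.

## Appendix D: Proof of Theorem 2

For bounded $M$ the statement is trivial. We may therefore take $M$ large, so that $t_f=t_*+s\le2T$. The statement about ensemble averages follows from Eqs. (10) and (C4).

### 1. Reduction to a chain of bounded relative length

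Let $N_0=\lceil MT^2\rceil$. If $N>N_0$, then $M=\sqrt\Lambda$. Choose an interval of $N_0$ sites containing $x$, whose ends are either ends of the chain or cuts at distance at least $N_0/3$ from $x$. The model on this interval has the same $M,T,\ell$ and $\ell_*$.

Run both models with the same initial phases and exchange clocks on the interval. Let $D_y(t)$ be the expected distance on the circle between their phases at $y$. Away from the cuts,

$$
\dot D_y\le(\Lambda/2+1/n_y)\Delta D_y+2D_y.
$$

Initially $D=0$, and at the cuts $D\le\pi$. By the maximum principle, $D_y(t)$ is at most $\pi e^{2t}$ times the probability that the associated walk reaches a cut by time $t$. For $|y-x|\le N_0/6$ and $t\le2T$, a Chernoff bound makes this probability $\lesssim e^{-cT^3}$.

The same hitting bound controls the change in $\zeta(x,t)$. The change in $R(x,\cdot)$, and its mass beyond distance $N_0/6$, are $\lesssim e^{-cN_0/\ell}$. All these errors are smaller than any power of $1/M$. We may thus assume $N\le N_0$.

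Fix a small $\delta>0$ and take $p=\max(200,2/\delta)$. Then

$$
N^{1/p}\lesssim M^{0.01},\qquad(N/\ell_*)^{1/p}\lesssim T^\delta. \tag{D1}
$$

Set $A(t)=e^{(t-t_*)/2}=e^{t/2}\ell_*^{-1/2}$, and note that $M\le\ell_*\le M\sqrt T$.

### 2. The linear field

Define

$$
w(t)=\int_0^tP_{t-\tau}B(a(\tau))\,d\tau,\qquad r=a-w,\qquad r_+(t)=\max_x\|r(x,t)\|_+.
$$

By Theorem 1, $r_m=RP_tu_m(0)+R\mathcal N_m+\varepsilon_m$. For independent uniform phases, Hoeffding's inequality gives $\|\langle k,u_m(0)\rangle\|_p\lesssim|k|_2$. Thus $\|r_m\|_p\lesssim m^2M^{-1/3}$. Bounding the $p$th power of a maximum by the sum over sites,

$$
\|r_+(t)\|_p\lesssim M^{-0.32}. \tag{D2}
$$

Let $y$ solve

$$
\partial_ty=\tfrac\Lambda2\Delta y+\tfrac12(y+r_1),\qquad y(0)=0. \tag{D3}
$$

Inserting the expression for $r_1$ and exchanging the order of integration gives

$$
\begin{aligned}
y(t)={}&(e^{t/2}-1)RP_tu_1(0)+R\int_0^t(e^{(t-\tau)/2}-1)P_{t-\tau}\,d\mathcal M_1(\tau)\\
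&+\frac12\int_0^te^{(t-\tau)/2}P_{t-\tau}\varepsilon_1(\tau)\,d\tau.
\end{aligned}
$$

At each site, the three terms have $L^p$ norms bounded by constant multiples of

$$
e^{t/2}M^{-1/2},\qquad e^{t/2}\Lambda^{-1/4}(1+t)^{-3/4},\qquad e^{t/2}M^{-2/3}T^2.
$$

The first bound uses Hoeffding's inequality and Eq. (A1). The second uses Eqs. (A2) and (A6), and the third uses Eq. (6).

The first term differs from $\zeta$ by $(R-1)\zeta-RP_tu_1(0)$. Using Eq. (A3), and writing $t_0=T/2$, we conclude that at each site

$$
\|y(t)\|_p\lesssim e^{t/2}M^{-1/2},\qquad
\|\zeta(t_0)\|_p\lesssim A(t_0),\qquad
\|(y-\zeta)(t_0)\|_p\lesssim A(t_0)T^{-1/2}. \tag{D4}
$$

We need spatial maxima as well. For all $t\le2T$,

$$
\big\||y|_\infty\big\|_p\lesssim A(t)M^{0.02},\qquad
\sqrt\Lambda\,\big\||\nabla y|_\infty\big\|_p\lesssim A(t)M^{0.02}+M^{-0.31}. \tag{D5}
$$

The first bound follows from Eqs. (D1) and (D4). The second follows from the first by applying Eqs. (A1) and (D2) to $y=\frac12\int_0^tP_{t-\tau}(y+r_1)\,d\tau$.

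For $t\ge t_1=2T/3$, smoothing improves these bounds. Write

$$
y(t)=\zeta(t)+e^{(t-t_0)/2}P_{t-t_0}(y-\zeta)(t_0)+\frac12\int_{t_0}^te^{(t-\tau)/2}P_{t-\tau}r_1\,d\tau,
$$

where $\zeta(t)=e^{(t-t_0)/2}P_{t-t_0}\zeta(t_0)$. Since $p_{T/12}\lesssim1/\ell_*$, Jensen's inequality gives, for any random field $h$,

$$
\big\||P_{T/12}h|_\infty\big\|_p\lesssim(N/\ell_*)^{1/p}\max_x\|h_x\|_p.
$$

In the first two terms we factor out $P_{T/12}$. The remaining semigroup is a contraction, and its gradient has norm $\lesssim(\Lambda T)^{-1/2}$ because $t-t_0\ge T/6$.

By Eq. (D2), the maxima of the third term and of $\sqrt\Lambda$ times its gradient have $L^p$ norms $\lesssim e^{(t-t_0)/2}M^{-0.32}\lesssim A(t)M^{-0.06}$. Hence, for $t_1\le t\le2T$,

$$
\begin{aligned}
\big\||y|_\infty\big\|_p&\lesssim T^\delta A(t),\\
\big\||y-\zeta|_\infty\big\|_p+\sqrt\Lambda\,\big\||\nabla y|_\infty\big\|_p&\lesssim T^{\delta-1/2}A(t).
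\end{aligned} \tag{D6}
$$

### 3. Comparison with the nonlinear profile

Let $\Psi(y)=(\Phi(y)^m)_{m\ge1}$ and $\beta(t)=\min(1,|y|_\infty)$. As a function of two real variables, $\Phi^m$ has first and second derivatives bounded by $Cm$ and $Cm^2$. Thus $\Psi'$ and $\Psi''$ are bounded in $\|\cdot\|_-$. Also $\Psi'(0)[h]=h\iota$ and $\|\Psi(y)\|_+\lesssim\beta$.

Along the flow $\dot y=y/2$, we have $\dot\Phi=\frac12\Phi(1-|\Phi|^2)$. Substitution into Eq. (4) shows that $\Psi'(y)[y/2]=B(\Psi(y))$. Taylor's formula and Eq. (D3) therefore give

$$
\partial_t\Psi(y)=\tfrac\Lambda2\Delta\Psi(y)+B(\Psi(y))+\tfrac12r_1\iota
+O\big(\beta r_++\Lambda|\nabla y|_\infty^2\big),
$$

with the error measured in $\|\cdot\|_-$.

Set $v=w-\Psi(y)$ and $V(t)=\max_x\|v\|_-$. In the equation for $v$, the term $r_1\iota/2$ cancels against the one in Eq. (C3). We now use Eq. (C2) and $|a_1|\le\beta+V+r_+$. The Laplacian contributes a nonpositive term at a maximizing site. For almost every $t$,

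$$
\dot V\le\Big(\tfrac12+C(\beta+r_++V)\Big)V+C\Big(\beta r_++r_+^2+\Lambda|\nabla y|_\infty^2\Big), \tag{D7}
$$

with $V(0)=0$ and an absolute constant $C$.

Define

$$
I=\int_0^{t_f}(\beta+r_+)\,dt,\qquad
J=\int_0^{t_f}A(t)^{-1}\big(\beta r_++r_+^2+\Lambda|\nabla y|_\infty^2\big)\,dt.
$$

As long as $\int_0^tV\le1$, Gronwall's inequality gives

$$
V(t)\le Ce^{C(I+1)}A(t)J. \tag{D8}
$$

To bound $J$, note that $\int_0^\infty A^{-1}dt\lesssim M^{0.51}$ and $A(t_1)\le M^{-1/6}$. By Eqs. (D2) and (D5), all contributions except the gradient term after $t_1$ have $L^{p/2}$ norm $\lesssim M^{-0.1}$. By Eq. (D6), that term has norm $\lesssim T^{2\delta-1}$. Markov's inequality gives $J\le T^{3\delta-1}$ outside an event of probability $O(1/T)$.

To bound $I$, set $t_2=t_*-4\delta\ln T$, so that $A(t_2)=T^{-2\delta}$. The same estimates give

$$
\Big\|\int_0^{t_2}\beta\,dt+\int_0^{t_f}r_+\,dt\Big\|_p\lesssim T^{-\delta}.
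$$

Since $\beta\le1$, we have $I\le4\delta\ln T+s+1$ outside an event of probability $O(1/T)$.

When both bounds hold, Eq. (D8) gives $V(t)\lesssim T^{C'\delta-1}A(t)$, with $C'$ absolute. Choose $\delta\le\min(\epsilon,1/(2C'))$. For large $M$ the integral of this bound over $[0,t_f]$ is less than one. By continuity, Eq. (D8) then holds up to $t_f$, and $V\lesssim T^{-1/2}$.

Finally,

$$
|a_m-\Phi(\zeta)^m|\le|r_m|+m^5V+Cm|y-\zeta|.
$$

For $t\ge t_1$, Eq. (D6) bounds $\mathbb E|y-\zeta|$ by a constant times $T^{\delta-1/2}$. For $1\le t\le t_1$, both $y$ and $\zeta$ have $L^p$ norm $\lesssim e^{t/2}M^{-1/2}\le M^{-1/6}$. On the exceptional events, the left side is at most $2$. Taking expectations proves Eq. (10). ∎

## Appendix E: Proof of Theorem 3

### 1. All-to-all model

The empirical harmonics of the all-to-all model satisfy $\dot a=B(a)$ exactly. The argument of Appendix D.3 applies with a single site, with

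$$
r=a(0),\qquad y=(e^{t/2}-1)Z(0),\qquad t_*=\ln N.
$$

For any fixed $L$, we have $r_+\le LN^{-1/2}$ with probability $1-O(1/L)$. On this event $I$ is bounded and $J=O(L^2N^{-1/2}\ln N)$. Equation (D8) gives

$$
\mathbb E\sup_{t\le\ln N+s}\big|Z_{\rm MF}(t)-\Phi(e^{t/2}Z(0))\big|\longrightarrow0. \tag{E1}
$$

### 2. The case $\gamma_N\to\infty$

Here $T/\ln N\to1$ and eventually $\ell_*=N$, so Theorem 2 covers all $1\le t\le\ln N+s$. The eigenvector expansion gives

$$
\mathbb E\,|\zeta(x,t)-e^{t/2}Z(0)|^2\le\frac{2e^t}N\sum_{k\ge1}e^{-4\Lambda k^2t/N^2}.
$$

For $1\le t\le\frac12\ln N$, this is $\lesssim\sqrt{N/\Lambda}\to0$. For later times it is at most $2e^s\sum_{k\ge1}e^{-2\gamma_Nk^2/\pi^2}\to0$. Since $\Phi$ is Lipschitz, Eqs. (10) and (E1) imply Eq. (12).

### 3. The case $\gamma_N\to\gamma\in(0,\infty)$

Now $t_*=\ln N+O(1)$, so Theorem 2 applies at $t=\ln N+s$. At that time,

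$$
\zeta(x,t)=e^{s/2}\sum_{k\ge0}e^{-\Lambda\mu_kt/2}\,\langle\chi_k,u_1(0)\rangle\,\sqrt N\chi_k(x).
$$

By the central limit theorem, any finite set of coefficients $\langle\chi_k,u_1(0)\rangle$ converges to the corresponding $g_k$. Also $\Lambda\mu_kt\to\gamma k^2$. The modes with $k>k_0$ contribute a variance $\lesssim\sum_{k>k_0}e^{-ck^2}$, uniformly in $x$ and in large $N$.

Thus $\zeta$ converges in distribution to $e^{s/2}\xi_\gamma$, both at finite sets of points and in $L^2(0,1)$. Theorem 2 gives part (a).

The convergence is joint with $\sqrt NZ(0)\to g_0$. By Eq. (E1), the limit inferior of the quantity in Eq. (12) is at least

$$
\mathbb E\,\big|\Phi(e^{s/2}\xi_\gamma(1))-\Phi(e^{s/2}g_0)\big|.
$$

This is positive because $\Phi$ is injective and $\xi_\gamma(1)\ne g_0$ almost surely.

### 4. The case $\gamma_N\to0$

Here $M=\sqrt\Lambda$ and $\ell_*=\sqrt{\Lambda T}\ll N$. At $t=t_*+s$ we have $\Lambda t/\ell_*^2\to1$.

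The field $\zeta$ is a weighted sum of independent circular variables, with weights $\lesssim\ell_*^{-1/2}$. Its covariance is $e^tp_{2t}(x,x')$. In the bulk, the local central limit theorem shows that this converges to $e^s(4\pi)^{-1/2}e^{-(X-X')^2/4}$. Lindeberg's theorem and Theorem 2 give the limit of $a_1$ in part (b).

At sites separated by a fixed fraction of $N$, the covariance tends to zero, so the values of $\zeta$ are asymptotically independent. Rotational symmetry gives $\mathbb E\,\Phi(\zeta)=0$. By dominated convergence,

$$
\mathbb E\Big|\frac1N\sum_x\Phi(\zeta(x,t))\Big|^2\longrightarrow0.
$$

Hence $Z(t)\to0$ in probability. Equation (E1) gives $Z_{\rm MF}(t)\to0$, since $\mathbb E|e^{t/2}Z(0)|^2=e^s\ell_*/N$. The limit of $a_1$ is almost surely nonzero and $t_*\le\ln N$, so Eq. (12) fails.

If $\gamma_N$ does not tend to infinity, a subsequence falls under one of the last two cases. This proves that the condition is necessary. ∎
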